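\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The decomposition theorem]{A short proof of the decomposition theorem for Hilbert modules of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decomposition theorem of Biswas, Misra and Putinar expands the reproducing kernel of a Hilbert module along a minimal set of generators for a stalk of its sheaf model. We obtain the expansion from the theorems of Baire and Banach, with no division theorem and no estimates, and read off the other four assertions from one identity. The proof applies to every reproducing kernel Hilbert space of holomorphic functions. A brief construction of the associated Hermitian bundle, with its unitary invariance, is included.
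\end{abstract}

\maketitle

\section{Preliminaries and main results}

Cowen--Douglas theory \cite{cd,cs} studies a Hilbert module through the vector bundle of its joint eigenspaces. For a submodule, the reproducing kernel may vanish and the dimension of the eigenspaces may jump. The basic result in this situation is the decomposition theorem of Biswas, Misra and Putinar \cite[Theorem 1.5]{bmp}, on which the later papers \cite{bm,bms} also rely. The purpose of this note is to give an elementary proof of it.

\subsection{\sf The framework}
Let $\Omega\subseteq\C^m$ be a domain and let $\M\neq\{0\}$ be a Hilbert space of holomorphic functions on $\Omega$ with reproducing kernel $K$. Thus $f(w)=\langle f,K_w\rangle$, where $K_w=K(\cdot,w)$ is allowed to be zero. We call $\M$ a \emph{Hilbert module} if multiplication by each $p\in\C[\underline z]=\C[z_1,\ldots,z_m]$ is a bounded operator $M_p$ on $\M$. Let $\mathfrak m_w$ be the ideal of polynomials vanishing at $w$.

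\begin{defn}[\cite{bmp}]
The class $\mathfrak B_1(\Omega)$ consists of those Hilbert modules $\M$ for which $\mathfrak m_w\M$ has finite codimension at every $w\in\Omega$.
\end{defn}

\subsection{\sf The sheaf model and the decomposition}
Fix $w_0\in\Omega$. The stalk $\cS^\M_{w_0}$ of the sheaf model of $\M$ is the ideal generated by the germs of the elements of $\M$ in the ring $\cO_{w_0}$ of holomorphic germs. A set of generators is \emph{minimal} if none of its members can be omitted.

\begin{thm}\label{decomp}
Let $\M$ be any reproducing kernel Hilbert space of holomorphic functions on $\Omega$, and let $g_1,\ldots,g_d$ generate $\cS^\M_{w_0}$ minimally.
\begin{enumerate}
\item[(i)] On some neighborhood $\Omega_0$ of $w_0$ there are anti-holomorphic maps $K^{(1)},\ldots,K^{(d)}:\Omega_0\to\M$ with
\begin{equation}\label{dec}
K_w=\ov{g_1(w)}\,K^{(1)}_w+\cdots+\ov{g_d(w)}\,K^{(d)}_w,\qquad w\in\Omega_0.
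\end{equation}
\end{enumerate}
Every decomposition of this form has the following properties.
\begin{enumerate}
\item[(ii)] For all $w$ close to $w_0$, the vectors $K^{(1)}_w,\ldots,K^{(d)}_w$ are linearly independent.
\item[(iii)] The generators $g_1,\ldots,g_d$ determine $K^{(1)}_{w_0},\ldots,K^{(d)}_{w_0}$.
\item[(iv)] The span of $K^{(1)}_{w_0},\ldots,K^{(d)}_{w_0}$ is the same for all minimal sets of generators.
\item[(v)] If $\M$ is a Hilbert module, then $M_p^*K^{(i)}_{w_0}=\ov{p(w_0)}\,K^{(i)}_{w_0}$ for $p\in\C[\underline z]$ and $1\le i\le d$.
\end{enumerate}
\end{thm}

For $\M\in\mathfrak B_1(\Omega)$ this is \cite[Theorem 1.5]{bmp}. (The conjugation bars in \eqref{dec} are missing from the statement in the arXiv version. They appear in its proof, and in the restatement in \cite{bms}.)

The difficulty in (i) is one of uniformity. Each $f\in\M$ can be written as $\sum g_ih_i$ near $w_0$, but the neighborhood depends on $f$, and the $h_i$ are neither unique nor controlled by $\|f\|$. In \cite{bmp} this is overcome by Cartan's theorem on division with bounds \cite[Theorem 2, p.~82]{gr}, which rests on Weierstrass division with estimates. That theorem is applied to each member of an orthonormal basis, and the quotients are shown to be square summable by comparing supremum norms with $L^2$ norms. Parts (ii)--(v) then receive four separate arguments, the first of which uses a further division and Nakayama's lemma. We know of no other proof in print, although (i) is close in spirit to Bishop's work \cite{bi} on vector valued sections of coherent sheaves.

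The proof given here uses none of these tools. The solutions of $f=\sum g_ih_i$ on a fixed ball form a Hilbert space, and Baire's theorem shows that one ball serves for all $f$. The solution of least norm is then a bounded linear function of $f$, and \eqref{dec} follows on taking adjoints. The category argument is classical: it is the one that proves Grothendieck's factorization theorem \cite{gro}. For (ii)--(v), we observe that the vectors $K^{(i)}_{w_0}$ represent the coordinates of the natural map from $\M$ onto the fiber of the sheaf at $w_0$. This map, and the two elementary facts about it that we prove below, occur in \cite[Section 3]{bmp}, where they serve to study Gleason's property; see also \cite[Section 3]{bms}.

\subsection{\sf The Hermitian bundle}
Let $\M\in\mathfrak B_1(\Omega)$. Define $D_w:\M\to\M^m$ by $D_wf=\big((M_{z_j}-w_j)^*f\big)_{j=1}^m$. The range of $D_{w_0}$ is closed (see Section \ref{bundle}); let $\mathbb P_0$ be the orthogonal projection onto it, and put
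$$\mathcal P_w=\ker \mathbb P_0D_w.$$
These spaces originate in the work of Curto and Salinas \cite[Theorem 2.2]{cs}. The curvature invariant of \cite{bmp} comes from the following result, which combines Lemma 1.9 and Theorem 1.10 of that paper.

\begin{thm}\label{inv}
For $w$ near $w_0$, the spaces $\mathcal P_w$ have constant dimension $k=\dim\M/\mathfrak m_{w_0}\M$ and form a Hermitian vector bundle, holomorphic in $\bar w$. A unitary module map between two modules in $\mathfrak B_1(\Omega)$ restricts to an equivalence of their bundles.
\end{thm}

\subsection{\sf Organization}
Section \ref{proof} contains the whole proof of Theorem \ref{decomp}. Theorem \ref{inv} is proved, independently, in Section \ref{bundle}. Section \ref{ex} gives two examples. The theorem of \cite{bmp} on Bergman space privilege is a separate matter and is not treated here.

\subsection{\sf Index of notations}\mbox{}

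\smallskip
\begin{tabular}{ll}
$\cO_{w_0}$, $\mathfrak n$ & the ring of holomorphic germs at $w_0$ and its maximal ideal\\
$\cS=\cS^\M_{w_0}$ & the ideal of $\cO_{w_0}$ generated by $\M$\\
$[s]$ & the class of $s\in\cS$ in the fiber $\cS/\mathfrak n\cS$\\
$L^2_a(B)$ & the Bergman space of a ball $B$\\
$D_w$ & the column operator with entries $(M_{z_j}-w_j)^*$\\
$\mathcal P_w$ & the kernel of $\mathbb P_0D_w$
\end{tabular}

\section{The proof of the decomposition theorem}\label{proof}

We use two textbook results \cite[Theorems 2.2 and 2.11]{ru}. By Baire's theorem, a Banach space is not a countable union of sets of the first category. By Banach's open mapping theorem, a bounded operator between Banach spaces whose range is of the second category in the target is surjective and open; in particular, a bounded bijection has a bounded inverse.

\begin{proof}[Proof of part {\rm(i)}]
Choose $r>0$ so that the open ball of radius $r$ about $w_0$ lies in $\Omega$ and the $g_i$ are holomorphic on it. Let $B_n$ be the concentric ball of radius $r/n$, and set
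$$
X_n=\Big\{(f,h_1,\ldots,h_d)\in\M\oplus L^2_a(B_n)^d:\ f=\sum_{i=1}^d g_ih_i\ \text{ on }B_n\Big\}.
$$
Point evaluations are continuous on $\M$ and on $L^2_a(B_n)$, so $X_n$ is a closed subspace. Let $\pi_n:X_n\to\M$ be the first coordinate map.

The germ of any $f\in\M$ has the form $\sum g_ih_i$ with $h_i\in\cO_{w_0}$. For large $n$, the $h_i$ are holomorphic and bounded on $B_n$, and $f=\sum g_ih_i$ there. Hence $\M=\bigcup_n\ran\pi_n$. By Baire's theorem some $\ran\pi_n$ is of the second category, and by Banach's theorem this $\pi_n$ is onto. Its restriction to $X_n\ominus\ker\pi_n$ therefore has a bounded linear inverse $f\mapsto(f,T_1f,\ldots,T_df)$.

Let $b_w$ be the reproducing kernel of $L^2_a(B_n)$ at $w$, and put
$$K^{(i)}_w=T_i^*b_w,\qquad w\in\Omega_0:=B_n.$$
These maps are anti-holomorphic because $w\mapsto b_w$ is. For all $f\in\M$,
$$
\langle f,K_w\rangle=f(w)=\sum_{i=1}^d g_i(w)\langle T_if,b_w\rangle=\Big\langle f,\sum_{i=1}^d\ov{g_i(w)}\,K^{(i)}_w\Big\rangle,
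$$
which is \eqref{dec}.
\end{proof}

\begin{proof}[Proof of parts {\rm(ii)--(v)}]
Write $\cS=\cS^\M_{w_0}$, let $\mathfrak n$ be the ideal of germs vanishing at $w_0$, and let $[s]$ be the class of $s\in\cS$ in the vector space $\cS/\mathfrak n\cS$. Then
\begin{equation}\label{rule}
[as]=a(w_0)[s],\qquad a\in\cO_{w_0},\ s\in\cS.
\end{equation}
Since $\M$ generates $\cS$, it follows that the linear map
$$\rho:\M\to\cS/\mathfrak n\cS,\qquad \rho(f)=[f],$$
is onto. Likewise, the classes $[g_i]$ span $\cS/\mathfrak n\cS$. They form a basis: a relation $\sum c_i[g_i]=0$ with $c_i\in\C$ means that $\sum(c_i-a_i)g_i=0$ for some $a_i\in\mathfrak n$, and if $c_j\ne0$, then $c_j-a_j$ is a unit and $g_j$ can be omitted.

Now take any decomposition \eqref{dec}. Pairing it with $f\in\M$ gives $f(w)=\sum_i\langle f,K^{(i)}_w\rangle\,g_i(w)$, with coefficients holomorphic in $w$. By \eqref{rule},
\begin{equation}\label{key}
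\rho(f)=\sum_{i=1}^d\langle f,K^{(i)}_{w_0}\rangle\,[g_i],\qquad f\in\M.
\end{equation}
All four assertions follow from this identity.

(ii) Choose $f_j\in\M$ with $\rho(f_j)=[g_j]$. The $d\times d$ matrix $\big(\langle f_j,K^{(i)}_w\rangle\big)$ is the identity at $w_0$. So it is invertible for $w$ near $w_0$, and for such $w$ the $K^{(i)}_w$ are independent.

(iii) The vector $K^{(i)}_{w_0}$ represents the $i$-th coordinate of $\rho$ in the basis $[g_1],\ldots,[g_d]$, and this determines it.

(iv) The span of the $K^{(i)}_{w_0}$ is $(\ker\rho)^\perp$, and $\rho$ does not involve the generators.

(v) By \eqref{rule}, $\rho(pf)=p(w_0)\rho(f)$. Comparing coordinates gives $\langle M_pf,K^{(i)}_{w_0}\rangle=p(w_0)\langle f,K^{(i)}_{w_0}\rangle$ for all $f\in\M$, as required.
\end{proof}

\begin{rem}
The same proof gives the vector valued version mentioned in \cite{bmp}. In that case $f$ and the $g_i$ are vector valued, the $h_i$ remain scalar, and \eqref{dec} reads $K(\cdot,w)\xi=\sum_i\langle\xi,g_i(w)\rangle K^{(i)}_w$ for $\xi$ in the space of values.
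\end{rem}

\begin{rem}
For a Hilbert module, $\rho$ is onto and vanishes on $\mathfrak m_{w_0}\M$. This gives the inequality $\dim\M/\mathfrak m_{w_0}\M\ge d$ of \cite[(1.3)]{bmp}, with equality exactly when $\ker\rho=\mathfrak m_{w_0}\M$.
\end{rem}

\section{The joint kernel and the Hermitian bundle}\label{bundle}

The following argument is the perturbation argument of \cite{cs} and \cite[Section 6]{bmp}, arranged so that no polar decomposition is needed.

\begin{proof}[Proof of Theorem \ref{inv}]
The range of $D_{w_0}^*$ is $\mathfrak m_{w_0}\M$. Being an operator range of finite codimension, it is closed. Hence $R=\ran D_{w_0}$ is closed, and $N=\ker D_{w_0}=(\mathfrak m_{w_0}\M)^\perp$ has dimension $k$. Let $Q$ be the orthogonal projection onto $N$, and define
$$L_w:\M\to N\oplus R,\qquad L_wf=(Qf,\ \mathbb P_0D_wf).$$
The operator $L_{w_0}$ is bijective, and $L_w$ is an affine function of $\bar w$. So $L_w^{-1}$ exists and is anti-holomorphic for $w$ near $w_0$. By definition, $\mathcal P_w=L_w^{-1}(N\oplus 0)$. If $e_1,\ldots,e_k$ is an orthonormal basis of $N$, the vectors
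$$\gamma_l(w)=L_w^{-1}(e_l,0),\qquad 1\le l\le k,$$
therefore form a basis of $\mathcal P_w$ which is holomorphic in $\bar w$. With the metric inherited from $\M$, this is the required bundle.

Let $U:\M\to\tilde\M$ be a unitary module map, and let $V=U\oplus\cdots\oplus U$. A unitary that intertwines the multiplications also intertwines their adjoints, so $\tilde D_wU=VD_w$. At $w=w_0$ this gives $VR=\tilde R$, whence $\tilde{\mathbb P}_0V=V\mathbb P_0$. Thus
$$\tilde{\mathbb P}_0\tilde D_wU=V\mathbb P_0D_w,$$
and $U$ maps $\mathcal P_w$ isometrically onto $\tilde{\mathcal P}_w$. Since $U$ does not depend on $w$, this bundle map is holomorphic.
\end{proof}

\begin{rem}\label{can}
The frame $\gamma_l$ makes Theorem \ref{decomp}(i) explicit for $\M\in\mathfrak B_1(\Omega)$. Since $D_wK_w=0$, we have $L_wK_w=(QK_w,0)=\sum_l\ov{e_l(w)}\,(e_l,0)$, that is,
\begin{equation}\label{canon}
K_w=\sum_{l=1}^k\ov{e_l(w)}\,\gamma_l(w).
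\end{equation}
Writing $e_l=\sum_ig_ih_{il}$ near $w_0$, we may take $K^{(i)}_w=\sum_l\ov{h_{il}(w)}\,\gamma_l(w)$. These formulas appear in \cite[Section 6]{bmp}, after the decomposition theorem and under the assumption $k=d$. Neither is needed to derive them.
\end{rem}

\section{Examples}\label{ex}

\subsection{\sf The Hardy submodule of the bidisc}
Let $\M=\{f\in H^2(\mathbb D^2):f(0)=0\}$, $w_0=0$ and $g_i=z_i$. With $x=z_1\bar w_1$ and $y=z_2\bar w_2$, the kernel is $(x+y-xy)/\big((1-x)(1-y)\big)$. For every $t\in\C$, the functions
$$
K^{(1)}_w(z)=\frac{z_1(1-ty)}{(1-x)(1-y)},\qquad
K^{(2)}_w(z)=\frac{z_2\big(1-(1-t)x\big)}{(1-x)(1-y)}
$$
satisfy \eqref{dec}. So the uniqueness in (iii) does not extend to a neighborhood of $w_0$. At $w=0$ these functions are $z_1$ and $z_2$ for every $t$. This agrees with \eqref{key}, since the coordinates of $\rho(f)$ are $\partial_1f(0)$ and $\partial_2f(0)$.

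\subsection{\sf A Bergman submodule with $k>d$}
By \cite{he}, there is a closed invariant subspace $\M$ of $L^2_a(\mathbb D)$ with $\dim\M/z\M=2$. The operators $M_z-w$, $w\in\mathbb D$, are bounded below on $\M$, so their index is constant. Hence $\M\in\mathfrak B_1(\mathbb D)$, with $k=2$ at every point. In one variable every ideal of $\cO_{w_0}$ is principal, so $d=1$. The assumption $k=d$, removed in Remark \ref{can}, is thus a real restriction.

\begin{thebibliography}{99}

\bibitem{bi} E. Bishop, \emph{Analytic functions with values in a Fr\'echet space}, Pacific J. Math. \textbf{12} (1962), 1177--1192.

\bibitem{bm} S. Biswas and G. Misra, \emph{Resolution of singularities for a class of Hilbert modules}, arXiv:1003.4935.

\bibitem{bmp} S. Biswas, G. Misra and M. Putinar, \emph{Unitary invariants for Hilbert modules of finite rank}, J. Reine Angew. Math. \textbf{662} (2012), 165--204. Numbering follows arXiv:0909.1902.

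\bibitem{bms} S. Biswas, G. Misra and S. Sen, \emph{Geometric invariants for a class of submodules of analytic Hilbert modules via the sheaf model}, arXiv:2210.16912.

\bibitem{cd} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. \textbf{141} (1978), 187--261.

\bibitem{cs} R. E. Curto and N. Salinas, \emph{Generalized Bergman kernels and the Cowen--Douglas theory}, Amer. J. Math. \textbf{106} (1984), 447--488.

\bibitem{gro} A. Grothendieck, \emph{Produits tensoriels topologiques et espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{gr} R. C. Gunning and H. Rossi, \emph{Analytic functions of several complex variables}, Prentice-Hall, 1965.

\bibitem{he} H. Hedenmalm, \emph{An invariant subspace of the Bergman space having the codimension two property}, J. Reine Angew. Math. \textbf{443} (1993), 1--9.

\bibitem{ru} W. Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

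\end{thebibliography}

\end{document}
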